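\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\td}{\,\mathrm{d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\title{The spectrum of the Hecke operators for $PGL(2)$ on the real projective line with marked points}
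\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the joint spectrum of the Hecke operators of the analytic Langlands correspondence for $PGL(2)$ over $\RR$, on the projective line with any number $\geq5$ of real parabolic points. Etingof, Frenkel and Kazhdan showed that every eigenvalue is a balanced solution of an oper. We prove the converse: every balanced solution is an eigenvalue. We also obtain the eigenfunctions and the Plancherel formula in closed form.

The proof takes place in the Fourier transformed picture of the principal series. There the Hecke operators become restrictions to hyperplanes, and a sum of Bessel operators separates into copies of one ordinary differential operator. The Plancherel weights are reciprocals of Pfaffians.

\medskip\noindent\emph{2020 MSC:} Primary 22E57; Secondary 22E46, 34B24, 34M35.

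\medskip\noindent\emph{Key words and phrases:} analytic Langlands correspondence, Hecke operator, balanced oper, Bessel operators, separation of variables, Plancherel formula.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A second order Fuchsian equation on the projective line is determined by its exponents only if it has at most three singular points. Each further point brings an accessory parameter. Since Klein's oscillation theorem these parameters have been treated as eigenvalues, to be fixed by conditions on the solutions along the real axis. With a single spectral parameter, the theory of Weyl, Stone, Kodaira and Titchmarsh (see \cite{Kod}) describes the admissible boundary conditions and the resulting expansions.

The analytic Langlands correspondence was formulated by Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2,EFK4}, following ideas of Langlands, Kontsevich \cite{Kon} and Teschner \cite{Tes}. It predicts that conditions of this kind describe the joint spectrum of the Hecke operators, which are integral operators on the $L^2$-space of a moduli space of bundles. The prediction has two directions. An eigenfunction should give a differential equation (an oper) satisfying the conditions, and every such oper should come from an eigenfunction. Over $\RR$, for $PGL(2)$ in genus zero, the first direction was proved in \cite{EFK3}. This paper proves the second.

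\begin{center}$*$\end{center}

To state the result, mark the real points $t_0<\dots<t_m$ and $\infty$, and put
\[
P(z)=\prod_{j=0}^m(z-t_j),\qquad X=\RR\setminus\{t_0,\dots,t_m\}.
\]
The Hecke operators $T_x$, $x\in X$, are commuting compact self-adjoint operators on a Hilbert space $\calH$, see Section~\ref{sec:model}. The eigenvalues of a joint eigenvector form a function on $X$.

We call a function $b:X\to\RR$ \emph{balanced} if it has the following three properties.
\begin{itemize}
\item[(B1)] There is a real polynomial $\nu$ of degree $\leq m-2$ such that
\[
(Pb')'+\Big(\frac{m^2}{4}x^{m-1}+\nu(x)\Big)b=0\quad\text{on }X.
\]
\item[(B2)] As $x\to t_j$ we have $b(x)=A_j\log|x-t_j|+C_j+o(1)$, with the same constants on both sides of $t_j$, and $|P'(t_j)|A_j^2=1$.
\item[(B3)] As $x\to\pm\infty$ we have $|x|^{m/2}b(x)=\log|x|+C_\infty+o(1)$, with the same constant at both ends.
\end{itemize}
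The equation satisfied by $|P|^{1/2}b$ is an oper whose accessory parameters are the coefficients of $\nu$. Conditions (B2) and (B3) are the balancing conditions of \cite{EFK3}, written in terms of a solution instead of connection matrices. We write $\Bal$ for the set of balanced functions.

Each $b\in\Bal$ determines a real function $h_b$ on the upper half-plane $\CC_+$. It is the unique sesquilinear combination of solutions of (B1) whose boundary value on $X$ is $b^2$ (Lemma~\ref{lem:h}). Let $M$ be the affine space of monic real polynomials of degree $m-1$, with Lebesgue measure in the coefficients. The Fourier transform identifies $\calH$ with $L^2(M)$.

\begin{thm*}[see Theorem~\ref{thm:main}]
Let $m\geq3$. A function $b$ on $X$ is the eigenvalue of a joint eigenvector of the Hecke operators if and only if it is balanced. In this case the eigenspace is spanned by the function
\[
f_b(R)=\prod_{\substack{x\in\RR\\R(x)=0}}b(x)\prod_{\substack{z\in\CC_+\\R(z)=0}}h_b(z),\qquad R\in M.
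\]
The functions $f_b$, $b\in\Bal$, form an orthogonal basis of $L^2(M)$, and $\|f_b\|^2$ is an explicit Pfaffian of integrals of $b$ and $h_b$.
\end{thm*}

The method is that of M\"ollers and Oshima \cite{MO}, who used it to restrict unitary representations of $O(1,n+1)$ to symmetric subgroups. One passes to the Fourier transform of the non-compact picture. There one unipotent subgroup acts by multiplication, and the Lie algebra of the opposite one acts by second order Bessel operators. These reduce the problem to an ordinary differential operator, which in \cite{MO} is hypergeometric. We apply this with $n=1$ to a product of $m+1$ principal series and arrive at the operator in (B1).

Over $\RR$ there is a further difficulty. The separated variables are the roots of a real polynomial, so they can collide and leave the real line. We use the Hecke operators to determine the dependence of an eigenfunction on the real roots, and a continuity property at the collisions to determine the rest. We then show that $f_b$ and $f_{\tilde b}$ are orthogonal for \emph{any} two balanced functions with different $\nu$, because the contributions of real and non-real roots cancel. Completeness of the Hecke eigenfunctions then forces every balanced function to occur.

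\begin{center}$*$\end{center}

The closest earlier results, and the ideas that we borrow, are the following.
\begin{itemize}
\item Etingof--Frenkel--Kazhdan \cite{EFK3} proved the spectral theorem for the $T_x$ and showed that the spectrum embeds into the set of balanced opers. To our knowledge, surjectivity was known only for four and five marked points. From their work we use only Fact~\ref{fact:EFK}. The four point case, which we omit, is also related to \cite{Kon} and to the work of Ruijsenaars \cite{Rui} on Heun's equation.
\item Over $\CC$, Ambrosino--Teschner \cite{AT} established the corresponding converse in genus zero by separation of variables. In that setting all roots are of the same kind.
\item The separation of variables in Lemma~\ref{lem:sep} is due to Sklyanin \cite{Skl}. Frenkel \cite{Fre} related it to Drinfeld's construction of Hecke eigenfunctions \cite{Dri}. Proposition~\ref{prop:restr} is an analytic form of the relation between Hecke operators and Whittaker coefficients that underlies this construction.
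\item The Pfaffian formula in Appendix~\ref{app} is due to de Bruijn \cite{dB} for real roots and to Sinclair \cite{Sin} in general.
\end{itemize}
We do not treat higher genus, other groups, non-real marked points or non-trivial twists at the marked points.

\paragraph{Notation.} Throughout, $m\geq3$, $d=m-1$ and $t=(t_0,\dots,t_m)$. Arithmetic operations on vectors in $\RR^{m+1}$ are componentwise, and a scalar $s$ also stands for $(s,\dots,s)$. Area measure on $\CC_+$ is $\mathrm{d}A$.

\section{$L^2$-model for the Hecke operators}\label{sec:model}

We recall the Hecke operators and compute them in the Fourier transformed picture.

\subsection{The non-compact picture}

Let $Y=\RR^{m+1}/\RR(1,\dots,1)$, with its Euclidean norm. Normalize Lebesgue measure $\mathrm{d}y$ on $Y$ so that $\mathrm{d}y\td s$ is Lebesgue measure on $\RR^{m+1}$. Let $\calH$ be the Hilbert space of measurable functions $\psi$ on $Y$ with
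\[
\psi(ay)=|a|^{-m/2}\psi(y)\quad(a\in\RR^\times),\qquad
\|\psi\|^2=\int_{1<|y|<e}|\psi(y)|^2\td y<\infty.
\]
These are the square integrable half-densities on $\mathbb{P}^1(\RR)^{m+2}/PGL(2,\RR)$, written with the last coordinate at $\infty$. Each variable $y_j$ carries the non-compact picture of the spherical principal series with parameter $0$. For $x\in X$ put
\begin{equation}\label{eq:T}
T_x\psi(y)=\frac12\int_\RR\psi\Big(\frac{t-x}{s-y}\Big)\frac{\mathrm{d}s}{\prod_j|s-y_j|}.
\end{equation}
Up to the normalization of Haar measure, $|P(x)|^{1/2}T_x$ is the Hecke operator of \cite{EFK3}.

\begin{fact}[{\cite[Section 3]{EFK3}}]\label{fact:EFK}
\begin{enumerate}
\item[(i)] Formula \eqref{eq:T} defines commuting compact self-adjoint operators $T_x$ on $\calH$, which are norm continuous in $x\in X$.
\item[(ii)] There are unitary involutions $S_j$ of $\calH$ such that, in the strong operator topology,
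\[
\lim_{|x|\to\infty}\frac{|x|^{m/2}T_x}{\log|x|}=1,\qquad
\lim_{x\to t_j}\frac{|P'(t_j)|^{1/2}T_x}{\log|x-t_j|^{-1}}=S_j.
\]
\end{enumerate}
\end{fact}

The kernel in \eqref{eq:T} is positive, so for every $\psi\in\calH$ the integral converges absolutely for almost all $y$. By (ii) the $T_x$ have no common kernel. Hence $\calH$ has an orthonormal basis of joint eigenvectors. The eigenvalue $b$ of a joint eigenvector is real and continuous on $X$, and it has the two-sided limits
\begin{equation}\label{eq:leading}
\lim_{x\to t_j}\frac{b(x)}{\log|x-t_j|}=A_j\ \text{ with }\ |P'(t_j)|A_j^2=1,\qquad
\lim_{|x|\to\infty}\frac{|x|^{m/2}b(x)}{\log|x|}=1.
\end{equation}

\subsection{The Fourier transformed picture}

Identify $q\in\RR^{m+1}$ with the real polynomial $Q$ of degree $\leq m$ given by
\begin{equation}\label{eq:Q}
\frac{Q(z)}{P(z)}=\sum_{j=0}^m\frac{q_j}{z-t_j},\qquad\text{that is,}\qquad q_j=\frac{Q(t_j)}{P'(t_j)}.
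\end{equation}
The coefficient of $z^m$ in $Q$ is $\sum_jq_j$. So the dual space $\Lambda=\{p:\sum_jp_j=0\}$ of $Y$ consists of the polynomials of degree $\leq d$, and $M$ is an affine hyperplane in $\Lambda$. If $p\in\Lambda$ corresponds to $R$, then $(t-x)p$ corresponds to $(z-x)R$.

For a test function $g$ on $\Lambda$ put $\hat g(y)=\int_\Lambda g(p)e^{-ip\cdot y}\td p$. For $\psi\in\calH$ define $\hat\psi$ by $\langle\hat\psi,g\rangle=\int_Y\psi\hat g\td y$. We use the same conventions on $\RR^{m+1}$.

\begin{lem}\label{lem:unitary}
The distribution $\hat\psi$ is an even function, homogeneous of degree $-m/2$. The map $\psi\mapsto\hat\psi|_M$ is a multiple of a unitary isomorphism $\calH\to L^2(M)$.
\end{lem}

\begin{proof}
Apply Bochner's formula \cite[Chapter IV, Theorem 4.1]{SW} on the $m$-dimensional space $Y$. On functions homogeneous of degree $-m/2$, the Fourier transform multiplies the spherical harmonics of degree $k$ by $i^{-k}$ times a constant independent of $k$. The measure $|\hat\psi|^2\td p$ is invariant under dilations. Hence its mass modulo dilations can be computed, up to a constant, on $M$ instead of on the sphere.
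\end{proof}

Fix $\psi\in\calH$ and apply the inversion in every variable:
\[
\theta(y)=\tfrac12\,\psi(1/y)\prod_j|y_j|^{-1},\qquad y\in\RR^{m+1}.
\]
Consider the operator
\[
\calB=\sum_{j=0}^m\frac{\partial}{\partial q_j}\,q_j\,\frac{\partial}{\partial q_j}.
\]
Up to sign, each summand is the Bessel operator of \cite{MO} for $n=1$ and $\sigma=0$. Finally let
\[
\kappa:X\times\Lambda\to\RR^{m+1},\qquad\kappa(x,R)=(z-x)R.
\]
Its differential is $(\dot x,\dot R)\mapsto-\dot xR+(z-x)\dot R$. So $\kappa$ is a local diffeomorphism on the open set where $R(x)\neq0$.

\begin{prop}\label{prop:restr}
The function $\theta$ is a tempered distribution. Its Fourier transform $\Theta$ satisfies $\calB\Theta=0$ on $\RR^{m+1}$, and
\begin{equation}\label{eq:restr}
\Theta\big((z-x)R\big)=\widehat{T_x\psi}(R)
\end{equation}
as distributions in $(x,R)$ on the set where $R(x)\neq0$.
\end{prop}

\begin{proof}
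Let $u$ be a function on $Y$ with $|u(y)|\leq(1+|y|)^{-m}$. Polar coordinates give $\int_Y|\varphi u|\leq C\|\varphi\|$ for $\varphi\in\calH$. Substitute $y-s=(t-x)y'$ in \eqref{eq:T} and use that $\psi$ is even. This gives
\begin{equation}\label{eq:pair}
\int_Y(T_x\psi)(y)\,u(y)\td y=\int_{\RR^{m+1}}\theta(y')\,u\big((t-x)y'\big)\td y'.
\end{equation}
The same identity for $|\psi|$ and $|u|$ shows that the right hand side converges absolutely, with the bound $C\|T_x\|\|\psi\|$. In particular $\theta(y)(1+|y|)^{-m}$ is integrable on $\RR^{m+1}$, so $\theta$ is tempered.

Let $\Phi(x,p)$ be a test function supported in an open set on which $\kappa$ is a diffeomorphism. Put $g_x=\Phi(x,\cdot)$. The push-forward $\kappa_*\Phi$ of the density $\Phi\td x\td p$ is a test function, with Fourier transform $\int\hat g_x((t-x)y)\td x$. By Fubini's theorem and \eqref{eq:pair},
\[
\langle\Theta,\kappa_*\Phi\rangle=\int\big\langle\widehat{T_x\psi},g_x\big\rangle\td x.
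\]
This is \eqref{eq:restr}.

For a Schwartz function $u$ on $\RR^{m+1}$ put $u^\vee(y)=u(1/y)\prod_j|y_j|^{-1}$. This function extends smoothly to $\RR^{m+1}$, and $\int\theta u=\frac12\int\psi u^\vee$ with absolute convergence. For $E=\sum_j(y_j^2\partial_j+y_j)$ we have $(Eu)^\vee=-\sum_j\partial_ju^\vee$. Along almost every line $y+\RR(1,\dots,1)$ the function $\psi$ is constant and $u^\vee$ tends to $0$ at both ends. Hence $\int\theta\,Eu=0$. Since $\widehat{\calB g}=-iE\hat g$ and $\calB$ is formally symmetric, we get $\calB\Theta=0$.
\end{proof}

\section{Reduction to an ordinary differential operator}\label{sec:reduction}

Put
\[
\calL=\frac{\mathrm{d}}{\mathrm{d}x}P(x)\frac{\mathrm{d}}{\mathrm{d}x}+\frac{m^2}{4}x^{m-1}.
\]
Near a polynomial with simple roots we use the roots $x_k$ as coordinates and write $\calL_k$ for $\calL$ acting in $x_k$. For a conjugate pair of roots the derivatives are the Wirtinger derivatives. Let $M^\circ\subset M$ be the set of polynomials whose roots are simple and different from all $t_j$.

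\begin{prop}\label{prop:reduction}
Let $\psi$ be a joint eigenvector with eigenvalue $b$, and let $f=\hat\psi|_M$. There is a real polynomial $\nu$ of degree $\leq m-2$ such that the following hold.
\begin{enumerate}
\item[(i)] $(\calL+\nu)b=0$ on $X$.
\item[(ii)] On $M^\circ$ the function $f$ is real analytic. Locally it is a linear combination of products $\prod_{k=1}^du_k(x_k)$, where $u_k$ is a holomorphic solution of $(\calL+\nu)u=0$ near $x_k$.
\item[(iii)] If $x,x'\in X$, and both $(z-x)S$ and $(z-x')S$ lie in $M^\circ$, then
\[
b(x)\,f\big((z-x')S\big)=b(x')\,f\big((z-x)S\big).
\]
\item[(iv)] Suppose that $R_0\in M$ has a real double root, that its other roots are simple, and that no $t_j$ is a root. Then $f$ extends continuously to a neighbourhood of $R_0$.
\end{enumerate}
\end{prop}

The proof rests on the following expression for $\calB$.

\begin{lem}\label{lem:sep}
In the coordinates $Q=r\prod_{k=1}^m(z-x_k)$, with $r>0$ and distinct $x_k$, we have
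\[
\calB\big[r^{-m/2}F(x_1,\dots,x_m)\big]=-r^{-m/2-1}\sum_{k=1}^m\frac{\calL_kF}{\prod_{l\neq k}(x_k-x_l)}.
\]
\end{lem}

\begin{proof}
By continuity we may assume $P(x_k)\neq0$ for all $k$. The operator $\calB$ is in divergence form with respect to $\mathrm{d}q$, for the bilinear form $\Gamma(u,v)=\sum_jq_j\,\partial_ju\,\partial_jv$. We have $r=\sum_jq_j$. Differentiating $\sum_jq_j/(x_k-t_j)=0$ gives
\[
\frac{\partial x_k}{\partial q_j}=-\frac{P(x_k)}{Q'(x_k)(x_k-t_j)}.
\]
Using \eqref{eq:Q}, its derivative and partial fractions, we find
\[
\Gamma(r,r)=r,\qquad\Gamma(r,x_k)=0,\qquad\Gamma(x_k,x_l)=-\delta_{kl}\frac{P(x_k)}{Q'(x_k)}.
\]
The Jacobian of the coordinates is a constant times $r^m\Delta$, where $\Delta=\prod_{k<l}(x_l-x_k)$. Moreover $Q'(x_k)=r\prod_{l\neq k}(x_k-x_l)$, and $\Delta/Q'(x_k)$ does not depend on $x_k$. Therefore
\[
\calB=r^{-m}\partial_r\,r^{m+1}\partial_r-\frac1r\sum_k\frac{1}{\prod_{l\neq k}(x_k-x_l)}\,\partial_{x_k}P(x_k)\partial_{x_k}.
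\]
The first term multiplies $r^{-m/2}$ by $-m^2/(4r)$. The claim now follows from the identity $\sum_kx_k^{m-1}/\prod_{l\neq k}(x_k-x_l)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
By \eqref{eq:restr}, for $r>0$ and $R\in M$ with $R(x)\neq0$,
\begin{equation}\label{eq:factor}
\Theta\big(r(z-x)R\big)=r^{-m/2}\,b(x)f(R).
\end{equation}
If $R$ has simple roots $x_1,\dots,x_d$, put
\[
\calG(x)=\sum_{k=1}^d\frac{R(x)}{(x-x_k)R'(x_k)}\,\calL_k.
\]
This is a polynomial in $x$ of degree $\leq d-1=m-2$. Apply Lemma~\ref{lem:sep} with $x_m=x$. It shows that on functions $r^{-m/2}F(x,R)$ the operator $-rR(x)\,\kappa^*\calB$ acts as $\calL-\calG(x)$.

The operator $\kappa^*\calB$ has smooth coefficients wherever $R(x)\neq0$, whether or not $R$ has multiple roots. Interpolating in $x$, we see that the coefficients of the polynomial $\calG(x)$ extend to differential operators with smooth coefficients on all of $M$. So $\calB\Theta=0$ gives, for every test function $\varphi$ on $M$,
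\begin{equation}\label{eq:separate}
\langle f,\varphi\rangle\,\calL b=\langle\calG(x)f,\varphi\rangle\,b.
\end{equation}
This holds in the sense of distributions on every open interval in $X$ that contains no root of a polynomial in the support of $\varphi$.

(i) Choose $\varphi_0$ with $\langle f,\varphi_0\rangle=1$ and put $\nu(x)=-\langle\calG(x)f,\varphi_0\rangle$. For large $x$ we have $b(x)\neq0$ by \eqref{eq:leading}, and $\calL b=-\nu b$ by \eqref{eq:separate}. Hence $\nu$ is real. Now apply \eqref{eq:separate} to an arbitrary $\varphi$. The polynomial $\langle(\calG(x)+\nu(x))f,\varphi\rangle$ vanishes for large $x$, hence identically. Thus
\begin{equation}\label{eq:gaudin}
(\calG(x)+\nu(x))f=0\quad\text{in }\mathcal{D}'(M),\text{ for all }x.
\end{equation}
Let $x_0\in X$. The set $\{R:R(x_0)=0\}$ has measure zero, so there is a $\varphi$ supported outside it with $\langle f,\varphi\rangle\neq0$. Then \eqref{eq:separate} and \eqref{eq:gaudin} give $(\calL+\nu)b=0$ near $x_0$.

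(ii) Write $\calG(x)+\nu(x)=\sum_ix^iG_i$, so that $G_if=0$ for all $i$. By Lagrange interpolation,
\begin{equation}\label{eq:Lk}
\sum_ix_k^i\,G_i=\calL_k+\nu(x_k)
\end{equation}
wherever the roots are simple. On $M^\circ$ the equations $(\calL_k+\nu(x_k))f=0$ form a flat first order system, with analytic coefficients, for the $2^d$ derivatives of $f$ of order at most one in each variable. Its distribution solutions are therefore analytic. Locally they form a space of dimension $2^d$, which is spanned by the stated products.

(iii) For $x\neq x'$ both sides equal $\Theta((z-x)(z-x')S)$ almost everywhere, by \eqref{eq:factor}. Both sides are continuous.

(iv) Near $R_0$ use the coordinates $a$, $D$ and the simple roots, where $(z-a)^2-D$ is the factor with the two colliding roots $x_\pm=a\pm\sqrt D$. By (ii),
\[
f=f^0_\pm+|D|^{1/2}f^1_\pm\qquad\text{for }\pm D>0,
\]
where $f^0_\pm$ and $f^1_\pm$ are analytic across $D=0$. The operator $G=\sum_i(x_+^i+x_-^i)G_i$ has smooth coefficients and annihilates $f$. By \eqref{eq:Lk} it is the sum of the operators $\calL+\nu$ in $x_+$ and in $x_-$. Substituting $\partial_{x_\pm}=\frac12\partial_a\pm\sqrt D\,\partial_D$ gives
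\[
G=\tfrac12\big(P(x_+)+P(x_-)\big)\,\partial_D\,(2D\partial_D-1)+G'\,D\partial_D+G'',
\]
where $G'$ and $G''$ have smooth coefficients and involve only derivatives in $a$.

Recall that $f$ is a locally integrable function. The distribution $D\partial_Df$ equals the pointwise derivative, because $D\delta(D)=0$. The function $(2D\partial_D-1)f$ is of class $C^1$ up to $D=0$ from each side, since $2D\partial_D-1$ annihilates $|D|^{1/2}$. Its jump is $-(f^0_+-f^0_-)$. Hence $Gf$ is the sum of a locally integrable function and
\[
-P(a)\,(f^0_+-f^0_-)\,\delta(D).
\]
As $Gf=0$ and $P(a)\neq0$, we conclude that $f^0_+=f^0_-$ on $D=0$.
\end{proof}

\begin{rem}
Up to an affine change, the $G_i$ are the Gaudin Hamiltonians. The proof of (iv) puts no condition on the terms $|D|^{1/2}f^1_\pm$. Part (iii), which comes from the Hecke operators themselves, is what rules out such a term on the side of the real roots.
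\end{rem}

\section{Products of solutions of the ordinary differential equation}\label{sec:products}

\subsection{Singularities and the boundary condition}

Fix a real polynomial $\nu$ of degree $\leq m-2$. The equation $(\calL+\nu)u=0$ is Fuchsian, with exponents $(0,0)$ at each $t_j$ and $(\frac m2,\frac m2)$ at $\infty$. Its holomorphic solutions on $\CC_+$ extend across each interval of $X$. Let $\calK$ be the space of functions on $\CC_+\cup X$ spanned by the products $u\overline v$ of two such solutions.

Near $t_j$ write $z-t_j=e^{L+i\phi}$ with $0\leq\phi\leq\pi$. There is a basis of solutions
\[
u_1,\qquad u_2=u_1\log(z-t_j)+u_3,
\]
where $u_1$ and $u_3$ are real power series in $z-t_j$ with $u_1(t_j)=1$ and $u_3(t_j)=0$. The space $\calK$ is spanned by $|u_1|^2$, $\Real(u_2\overline{u_1})$, $\Imag(u_2\overline{u_1})$ and $|u_2|^2$. So every $k\in\calK$ has an expansion
\begin{equation}\label{eq:expansion}
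k=c_0+c_1L+c_2\phi+c_3(L^2+\phi^2)+o(1)\qquad(z\to t_j),
\end{equation}
and the four coefficients determine $k$. At infinity the same holds for $|z|^mk$, with $z=e^{L+i\phi}$. All expansions of solutions may be differentiated.

\begin{lem}\label{lem:h}
\begin{enumerate}
\item[(i)] An element of $\calK$ that vanishes on $X$ is zero.
\item[(ii)] Let $b$ be a real solution of $(\calL+\nu)b=0$ on $X$ that satisfies \eqref{eq:leading}. Then $b$ is balanced if and only if there is $h_b\in\calK$ with $h_b=b^2$ on $X$. The function $h_b$ is unique and real.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In \eqref{eq:expansion}, vanishing for $\phi=0$ gives $c_0=c_1=c_3=0$. Vanishing for $\phi=\pi$ then gives $c_2=0$.

(ii) Uniqueness and reality follow from (i). Fix $j$ and put $A=A_j$. On the two sides of $t_j$ we have $b=AL+C_\pm+O(Le^L)$, with $A\neq0$.

Suppose $h_b$ exists. Comparing coefficients of $L$ in \eqref{eq:expansion} at $\phi=0$ and $\phi=\pi$ gives $2AC_+=c_1=2AC_-$. This proves (B2). The same comparison at infinity proves (B3).

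Conversely, let $b$ be balanced. For an interval $I$ of $X$, let $b_I$ be the continuation of $b|_I$ to $\CC_+$. Choose a solution $\gamma_I$ which is real on $I$ and satisfies $|P|(b_I\gamma_I'-b_I'\gamma_I)=1$ there. The function
\[
h_I=|b_I|^2-\pi\Imag(\overline{b_I}\,\gamma_I)\in\calK
\]
does not depend on this choice, and it equals $b^2$ on $I$.

Let $t_j$ be an end point of $I$, and let $\phi_0\in\{0,\pi\}$ be the value of $\phi$ on $I$. Then $b_I=A(u_2-i\phi_0u_1)+C_ju_1$. Since $|P'(t_j)|A^2=1$, we may take $\gamma_I=-Au_1$ if $\phi_0=0$ and $\gamma_I=Au_1$ if $\phi_0=\pi$. In both cases
\begin{align*}
h_I&=(AL+C_j)^2+A^2(\phi-\phi_0)^2-\pi A^2|\phi-\phi_0|+o(1)\\
&=(AL+C_j)^2-A^2\phi(\pi-\phi)+o(1).
\end{align*}
Thus the two intervals adjacent to $t_j$ give the same element of $\calK$. Hence all $h_I$ coincide.
\end{proof}

For $b\in\Bal$ we can now define $f_b$ on $M^\circ$ by the product formula in the introduction.

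\begin{lem}\label{lem:two}
At most two balanced functions belong to a given $\nu$. If $b\neq\tilde b$ are two such functions, then $f_b$ and $f_{\tilde b}$ are not proportional.
\end{lem}

\begin{proof}
Consider solutions on $X$ whose expansion at each $t_j$ has the same constants on both sides. Such a solution is determined by its restriction to $(t_m,\infty)$. Those without logarithmic term at $+\infty$ form a line $\RR u$. So the balanced functions belonging to $\nu$ have the form $b+su$.

If there are three of them, then $(A_j(b)+sA_j(u))^2$ takes the same value for three values of $s$. Hence $A_j(u)=0$ for all $j$. Then $u$ is a multiple of $u_1$ near each $t_j$, so it extends to an entire solution. Every solution is $O(|z|^{-m/2}\log|z|)$ at infinity. By Liouville's theorem $u=0$, a contradiction.

If $f_b$ and $f_{\tilde b}$ are proportional, restrict them to polynomials with all roots in $(t_m,\infty)$. We find that $b$ and $\tilde b$ are proportional on this interval. By (B3) they agree there, and hence on $X$.
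\end{proof}

\subsection{The eigenfunctions}

\begin{prop}\label{prop:product}
Let $\psi$ be a joint eigenvector with eigenvalue $b$. Then $b$ is balanced, and $\hat\psi|_M$ is a non-zero multiple of $f_b$.
\end{prop}

\begin{proof}
Put $f=\hat\psi|_M$. Let $R\in M^\circ$ have roots $z_1,\dots,z_k$ in $\CC_+$ and real roots $x_1,\dots,x_{d-2k}$. By Proposition~\ref{prop:reduction}(iii) we can replace the real roots, one at a time, by large reference points at which $b\neq0$. This gives
\[
f(R)=g_k(z_1,\dots,z_k)\prod_ib(x_i)
\]
for some function $g_k$, where $g_0=c$ is a constant. The set of $k$-tuples of distinct points in $\CC_+$ is connected. So Proposition~\ref{prop:reduction}(ii) shows that $g_k\in\calK^{\otimes k}$.

Let $z_k$ tend to a point $a\in X$, keeping the real roots large. By Proposition~\ref{prop:reduction}(iv), $f$ has the same limit as when two real roots tend to $a$. Hence
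\begin{equation}\label{eq:glue}
g_k(z_1,\dots,z_{k-1},a)=b(a)^2\,g_{k-1}(z_1,\dots,z_{k-1}),\qquad a\in X,\ \ 1\leq k\leq d/2.
\end{equation}
By Lemma~\ref{lem:h}(i), equation \eqref{eq:glue} determines $g_k$ from $g_{k-1}$. If $c=0$, then all $g_k$ vanish and $f=0$, which is impossible. So $c\neq0$.

Since $d\geq2$, we may take $k=1$ in \eqref{eq:glue}. The function $g_1/c\in\calK$ equals $b^2$ on $X$. By \eqref{eq:leading} and Lemma~\ref{lem:h}(ii), $b$ is balanced and $g_1=c\,h_b$. Induction on $k$ now gives $g_k=c\prod_ih_b(z_i)$.
\end{proof}

\subsection{Orthogonality}

Let $b,\tilde b\in\Bal$ belong to $\nu,\tilde\nu$. Write $h=h_b$, $\tilde h=h_{\tilde b}$ and
\[
w=b\tilde b\quad\text{on }X,\qquad W=h\tilde h\quad\text{on }\CC_+.
\]
Both functions grow at most like a power of the logarithm at the $t_j$. At infinity,
\[
w=O(|x|^{-m}\log^2|x|),\qquad W=O(|z|^{-2m}\log^4|z|).
\]
So the hypothesis of Lemma~\ref{lem:pf} holds. Taking $b=\tilde b$ shows that $f_b\in L^2(M)$. In general, $\int_Mf_bf_{\tilde b}$ is given by \eqref{eq:pf}, in terms of the linear form $\alpha$ and the alternating form $\omega$ defined in \eqref{eq:forms}. These are forms on the space $E$ of real polynomials of degree $\leq m-2$.

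\begin{prop}\label{prop:orth}
If $\nu\neq\tilde\nu$, then $f_b$ and $f_{\tilde b}$ are orthogonal.
\end{prop}

\begin{proof}
We compute the contractions of $\alpha$ and $\omega$ with the non-zero vector $\eta=\nu-\tilde\nu\in E$.

\emph{The real roots.} Put $J=P(b\tilde b'-b'\tilde b)$. Then $J'=\eta w$ on $X$. By (B2), $J$ tends to $P'(t_j)(C_j\tilde A_j-A_j\tilde C_j)$ from both sides of $t_j$. So $J$ is a primitive of $\eta w$ on all of $\RR$. By (B3) it has the limits
\[
J_+=C_\infty-\tilde C_\infty\ \text{ at }+\infty,\qquad J_-=(-1)^mJ_+\ \text{ at }-\infty.
\]
Therefore $\alpha(\eta)=J_+-J_-$, and for $e\in E$
\begin{equation}\label{eq:real}
\iint\sgn(y-x)\,\eta(x)e(y)\,w(x)w(y)\td x\td y=2\int_\RR Jwe\td x-(J_++J_-)\,\alpha(e).
\end{equation}

\emph{The non-real roots.} Put $\calJ=P(z)(h\,\partial_z\tilde h-\tilde h\,\partial_zh)$. The functions $h$ and $\tilde h$ solve their differential equations in $z$, so $\partial_z\calJ=\eta W$. As $\overline e$ is antiholomorphic, we get $\partial_z(\calJ\overline e)=\eta\overline eW$.

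Near $t_j$ the function $\calJ$ is bounded by a power of the logarithm. At infinity $\calJ\overline e=O(|z|^{-2}\log^4|z|)$. So small semicircles around the $t_j$ and a large semicircle contribute nothing to Stokes' formula in the limit, and
\[
\int_{\CC_+}\eta\overline eW\td A=\frac i2\int_\RR\calJ e\td x.
\]
The function $h$ is real and equals $b^2$ on $X$. Hence $\Real\partial_zh=bb'$ on $X$, and likewise for $\tilde h$. This gives $\Real\calJ=Jw$ on $X$. Consequently
\begin{equation}\label{eq:complex}
4\int_{\CC_+}\Imag(\overline\eta e)\,W\td A=-4\Imag\int_{\CC_+}\eta\overline eW\td A=-2\int_\RR Jwe\td x.
\end{equation}

Adding \eqref{eq:real} and \eqref{eq:complex}, we obtain
\[
\omega(\eta,\cdot)=-(J_++J_-)\,\alpha,\qquad\alpha(\eta)=J_+-J_-.
\]
If $d$ is even, then $m$ is odd and $J_++J_-=0$. So contraction with $\eta$ annihilates $\omega^{d/2}$. If $d$ is odd, then $\alpha(\eta)=0$ and $\omega(\eta,\cdot)$ is a multiple of $\alpha$. So contraction with $\eta$ annihilates $\alpha\wedge\omega^{(d-1)/2}$. A form of top degree that is annihilated by contraction with a non-zero vector is zero. The claim follows from \eqref{eq:pf}.
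\end{proof}

\section{Decomposition of the Hilbert space and the Plancherel formula}\label{sec:main}

For $b\in\Bal$ and $0\leq k,l<d$ put
\begin{align*}
\alpha_k&=\int_\RR x^kb(x)^2\td x,\\
\omega_{kl}&=\iint\sgn(y-x)\,x^ky^l\,b(x)^2b(y)^2\td x\td y+4\int_{\CC_+}\Imag(\overline z^kz^l)\,h_b(z)^2\td A.
\end{align*}
Define
\[
N(b)=\Pf(\omega_{kl})\quad\text{for $d$ even},\qquad
N(b)=\Pf\begin{pmatrix}0&(\alpha_l)\\-(\alpha_k)&(\omega_{kl})\end{pmatrix}\quad\text{for $d$ odd}.
\]
By Lemma~\ref{lem:pf} we have $N(b)=\|f_b\|^2_{L^2(M)}$. This is positive, because $f_b$ does not vanish at polynomials whose roots are large, real and distinct. Let $\psi_b\in\calH$ be the vector with $\hat\psi_b|_M=f_b$, which exists by Lemma~\ref{lem:unitary}.

\begin{thm}\label{thm:main}
Let $m\geq3$. For every $b\in\Bal$ we have
\[
T_x\psi_b=b(x)\psi_b\qquad(x\in X),
\]
and $\calH$ is the orthogonal Hilbert sum of the lines $\CC\psi_b$, $b\in\Bal$. In particular, the joint spectrum of the Hecke operators is simple and equals $\Bal$. For $f\in L^2(M)$ we have the expansion and the Plancherel formula
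\[
f=\sum_{b\in\Bal}\frac{1}{N(b)}\Big(\int_Mff_b\Big)f_b,\qquad
\int_M|f|^2=\sum_{b\in\Bal}\frac{1}{N(b)}\Big|\int_Mff_b\Big|^2.
\]
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of eigenvalues of joint eigenvectors. By Proposition~\ref{prop:product} we have $\Sigma\subseteq\Bal$, and the eigenspace of $b\in\Sigma$ is $\CC\psi_b$. By Fact~\ref{fact:EFK} and Lemma~\ref{lem:unitary}, the functions $f_b$ with $b\in\Sigma$ form an orthogonal basis of $L^2(M)$.

Suppose that $b\in\Bal\setminus\Sigma$, and let $\nu$ be its polynomial. Expand the non-zero function $f_b\in L^2(M)$ in this basis. By Proposition~\ref{prop:orth}, only those $\tilde b\in\Sigma$ that belong to the same $\nu$ can contribute. By Lemma~\ref{lem:two} there is at most one such $\tilde b$, and $f_b$ is not a multiple of $f_{\tilde b}$. This is a contradiction, so $\Sigma=\Bal$.

The two formulas are the expansion in the real orthogonal basis $(f_b)$ and Parseval's identity.
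\end{proof}

\appendix

\section{Integration over real polynomials}\label{app}

We prove the formula of de Bruijn \cite{dB} and Sinclair \cite{Sin} in the form used above. Let $w$ on $\RR$ and $W$ on $\CC_+$ be real measurable functions such that
\[
\int_\RR|w|(1+|x|)^{d-1}\td x<\infty,\qquad\int_{\CC_+}|W|(1+|z|)^{2d-2}\td A<\infty.
\]
On the space $E$ of real polynomials of degree $<d$ define
\begin{equation}\label{eq:forms}
\begin{split}
\alpha(e)&=\int_\RR ew\td x,\\
\omega(e_1,e_2)&=\iint\sgn(y-x)\,e_1(x)e_2(y)\,w(x)w(y)\td x\td y+4\int_{\CC_+}\Imag(\overline{e_1}e_2)\,W\td A.
\end{split}
\end{equation}
For an element $\beta$ of the exterior algebra of $E^*$, let $[\beta]$ be the value of its component of degree $d$ on the basis $1,z,\dots,z^{d-1}$.

\begin{lem}\label{lem:pf}
The following integral converges absolutely, and
\begin{equation}\label{eq:pf}
\int_M\ \prod_{\substack{x\in\RR\\R(x)=0}}w(x)\prod_{\substack{z\in\CC_+\\R(z)=0}}W(z)\ \mathrm{d}R=\big[(1+\alpha)\wedge\exp\omega\big].
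\end{equation}
The right hand side is the Pfaffian of $\omega$ if $d$ is even, and the Pfaffian of $\omega$ bordered by $\alpha$ if $d$ is odd.
\end{lem}

\begin{proof}
Let $v(z)\in E_\CC^*$ be evaluation at $z$. Consider the polynomials with real roots $x_1<\dots<x_l$ and roots $z_1,\dots,z_k$ in $\CC_+$. In these coordinates
\[
\mathrm{d}R=2^k|\Delta|\prod_i\mathrm{d}x_i\prod_i\mathrm{d}A(z_i),
\]
where $\Delta$ is the Vandermonde determinant of all $d$ roots. Order the roots as $x_1,\dots,x_l,\overline{z_1},z_1,\dots,\overline{z_k},z_k$. Then all factors of $\Delta$ combine into positive numbers, except for the factors $z_i-\overline{z_i}$. Hence
\[
2^k|\Delta|=\Big[v(x_1)\wedge\dots\wedge v(x_l)\wedge\bigwedge_{j=1}^k\big(-2i\,v(\overline{z_j})\wedge v(z_j)\big)\Big].
\]
Expanding the determinant proves absolute convergence.

Integrating over the unordered $z_j$ and summing over $k$ gives $\exp\omega_\CC$, where $\omega_\CC$ is the second term of $\omega$. For the real roots put $u=wv$ and
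\[
F(s)=\sum_{l\geq0}\int_{x_1<\dots<x_l<s}u(x_1)\wedge\dots\wedge u(x_l),
\]
\[
\alpha_s=\int_{x<s}u(x),\qquad\omega_s=\int_{x<y<s}u(x)\wedge u(y).
\]
Both $F(s)$ and $(1+\alpha_s)\wedge\exp\omega_s$ solve $F'=F\wedge u$ with $F(-\infty)=1$, so they are equal. At $s=\infty$ the form $\alpha_s$ becomes $\alpha$, and $\omega_s$ becomes the first term of $\omega$. Multiplying by $\exp\omega_\CC$ gives \eqref{eq:pf}. The last assertion is the definition of the Pfaffian.
\end{proof}

\end{document}
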